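# A short proof of the concentration inequality for suprema of Gaussian chaos, and of Verzelen's oracle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Bernstein inequality for suprema of Gaussian quadratic forms in about a page, using only calculus. The proof needs no tail estimate for the gradient and never differentiates the supremum. It gives optimal constants. We then give a short proof of the oracle inequality for stationary Gaussian fields that was Verzelen's reason for establishing the bound.

## 1. Results and earlier work

The main result proved in Verzelen's appendix [V1] is Proposition 8.1 of [V2], a concentration inequality for suprema of Gaussian chaos of order two. Its general form is [V1, Lemma 1.2]. It is used to obtain the oracle inequality [V2, Theorem 3.1], whose proof is split between the two papers. We prove all three statements without using any lemma from either paper.

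Throughout, $Y$ is a standard Gaussian vector in $\mathbb R^N$, $|\cdot|$ is the Euclidean norm, and $t/0=\infty$ for $t>0$.

**Theorem 1.** *Let $\mathcal Q$ be a nonempty family of polynomials of degree at most two on $\mathbb R^N$, with uniformly bounded coefficients. Put*
$$
f=\sup_{q\in\mathcal Q}q,\qquad D=\sup_{q\in\mathcal Q}|\nabla q|,\qquad v=\mathbb E D(Y)^2,\qquad B=\sup_{q\in\mathcal Q}\lambda_{\max}(\nabla^2q)_+ ,
$$
*and $Z=f(Y)$. For $0\le\lambda<1/B$,*
$$
\log\mathbb E e^{\lambda(Z-\mathbb EZ)}\le\frac{\lambda^2v}{2(1-\lambda B)}. \tag{1}
$$
*Consequently, for all $u,t>0$,*
$$
\mathbb P\big(Z>\mathbb EZ+\sqrt{2vu}+Bu\big)\le e^{-u}, \tag{2}
$$
$$
\mathbb P(Z\ge\mathbb EZ+t)\le\exp\Big[-\min\Big(\frac{t^2}{8v},\frac t{2B}\Big)\Big]. \tag{3}
$$

### Previously known proofs

Borell [Bo] and Arcones–Giné [AG] used Gaussian isoperimetry to bound deviations above a quantile. Concentration around the mean, with unspecified universal constants and with the operator norm in $B$, has been obtained in the following ways.

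- Talagrand [T1] proved it for Rademacher chaos, and the central limit theorem gives the Gaussian case. Verzelen [V1] also passes through Rademacher chaos. He applies a moment inequality of [BBLM] twice and then proves that three parameters converge.
- Adamczak [A] applies Lipschitz concentration to $D$, and then to a Lipschitz extension of $f$ from the set where $D$ is small. He finishes by comparing quantiles, medians and means.
- Klochkov and Zhivotovskiy [KZ, §2] give the shortest written proof I know. It combines the logarithmic Sobolev inequality, a smoothing argument, concentration of $D$, and a lemma based on truncation and entropy duality.
- One can also iterate the moment inequality $\|g-\mathbb Eg\|_p\le C\sqrt p\,\|\nabla g\|_p$, in the manner of [AW, GSS]. It is applied to $f$ and then to $D$, and the moments are converted into tails.

Several of these arguments cover non-Gaussian laws, which we do not consider.

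### What is new

The proofs in [V1, A, KZ] and the moment argument all have two stages. They bound the fluctuations of $f$ in terms of $D$, and must then control the tail of $D$. **We remove the second stage.** We compare an arbitrary point $x$ with a Gaussian point $y$ and expand every polynomial at $y$. The gradient is then evaluated only under the original Gaussian law, where it enters through its second moment.

The resulting proof needs no smoothing, extension theorem, differential inequality, median or central limit theorem. It also gives more: both coefficients in (2) are optimal, and $B$ involves only the largest eigenvalue.

For the oracle inequality, a contraction argument replaces the spaces of squared matrices and the lattice-point counting of [V1, §2]. The result then holds for every chain of models on every finite abelian group. The unspecified penalty threshold $K_0$ of [V2] can be taken to be $4$.

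The ingredients are classical. Lemma 2 is the Bobkov–Götze dual form [BG] of Talagrand's transportation inequality, and we prove it by Talagrand's method [T2]. Expansion at a typical point is the idea of the isoperimetric proofs. Related uses of transportation for convex and semiconvex functions appear in [S, GRS]. The contribution is their combination, which I have not found in the literature.

## 2. Proof of Theorem 1

**Lemma 2.** *Let $F,H:\mathbb R^N\to\mathbb R$ be continuous, with $\mathbb E|H(Y)|<\infty$ and*
$$
F(x)\le H(y)+\tfrac12|x-y|^2\qquad\text{for all }x,y.
$$
*Then $\log\mathbb Ee^{F(Y)}\le\mathbb EH(Y)$.*

*Proof.* Clipping both functions to $[-k,k]$ preserves the hypothesis. By Fatou's lemma and dominated convergence, we may therefore assume that they are bounded.

Let $N=1$, and subtract a constant from both functions so that $\mathbb Ee^{F(Y)}=1$. Define $T$ by
$$
\int_{-\infty}^{T(y)}e^{F(x)-x^2/2}\,dx=\int_{-\infty}^ye^{-x^2/2}\,dx .
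$$
Then $T$ is $C^1$ with $T'>0$, and differentiation gives $F(T)=\frac12T^2-\frac12y^2-\log T'$. Take $x=T(y)$ in the hypothesis and use $\log T'\le T'-1$:
$$
H(y)\ \ge\ yT(y)-y^2-\log T'(y)\ \ge\ \big[yT(y)-T'(y)\big]+\big[1-y^2\big].
$$
Both brackets have Gaussian mean zero, so $\mathbb EH(Y)\ge0$. For the first bracket this is integration by parts. It is justified because $T'>0$ and $T(Y)$ is square integrable, its law having bounded density $e^F$ with respect to that of $Y$.

For $N>1$, write $Y=(Y_1,Y')$ and set
$$
F_1(x_1)=\log\mathbb Ee^{F(x_1,Y')},\qquad H_1(y_1)=\mathbb EH(y_1,Y').
$$
The case $N-1$, with $x_1,y_1$ fixed, gives $F_1(x_1)\le H_1(y_1)+\frac12(x_1-y_1)^2$. Now apply the case $N=1$. ∎

*Proof of Theorem 1.* The functions $f$ and $D^2$ are continuous and grow at most quadratically. For each $q\in\mathcal Q$,
$$
q(x)=q(y)+\langle\nabla q(y),x-y\rangle+\tfrac12\langle x-y,\nabla^2q\,(x-y)\rangle .
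$$
Taking suprema, with $r=|x-y|$,
$$
f(x)\le f(y)+D(y)\,r+\tfrac12Br^2 .
$$
Multiply by $\lambda$ and use $\lambda Dr\le\frac{\lambda^2D^2}{2(1-\lambda B)}+\frac{1-\lambda B}2r^2$:
$$
\lambda f(x)\le\Big[\lambda f(y)+\frac{\lambda^2D(y)^2}{2(1-\lambda B)}\Big]+\tfrac12|x-y|^2 .
$$
Lemma 2, with $F=\lambda f$ and $H$ equal to the bracket, is exactly (1).

If $v=0$, then $f$ is constant and (2), (3) are trivial. Otherwise, Markov's inequality with $1/\lambda=B+\sqrt{v/(2u)}$ gives
$$
\mathbb P\big(Z\ge\mathbb EZ+\sqrt{2vu}+Bu\big)\le e^{-u}.
$$
This proves (2). The choice $u=\min\big(t^2/(8v),\,t/(2B)\big)$ proves (3). ∎

## 3. Verzelen's two formulations

**Corollary 3** ([V2, Proposition 8.1]). *Let $\mathcal F$ be a compact set of symmetric $r\times r$ matrices. Let $Y^1,\dots,Y^n$ be independent standard Gaussian vectors in $\mathbb R^r$, and let $S=\frac1n\sum_iY^i(Y^i)^\top$. Put*
$$
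Z=\sup_{R\in\mathcal F}\operatorname{tr}[R(S-I)],\qquad W=\frac4n\sup_{R\in\mathcal F}\operatorname{tr}(RSR),\qquad B=\frac2n\sup_{R\in\mathcal F}\lambda_{\max}(R)_+ .
$$
*Then, for $t>0$,*
$$
\mathbb P(Z\ge\mathbb EZ+t)\le\exp\Big[-\min\Big(\frac{t^2}{8\,\mathbb EW},\frac t{2B}\Big)\Big].
$$

The bound holds a fortiori with the operator norm in place of $\lambda_{\max}(R)_+$.

*Proof.* Apply (3) to $q_R=\frac1n\sum_i\langle Y^i,RY^i\rangle-\operatorname{tr}R$. Its Hessian is block diagonal with blocks $2R/n$, and $|\nabla q_R|^2=\frac4n\operatorname{tr}(RSR)$. ∎

**Corollary 4** ([V1, Lemma 1.2]). *Let $a$ range over a compact set of coefficient vectors, and let*
$$
Z=\sup_a\Big|\sum_{i<j}a_{ij}Y_iY_j+\sum_ia_iY_i^2+a_\varnothing\Big| .
$$
*Let $M_a$ be the symmetric matrix with off-diagonal entries $a_{ij}$ and diagonal entries $2a_i$. Put $D=\sup_a|M_aY|$ and $E=\sup_a\|M_a\|_{\rm op}$. Then, for $t>0$,*
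$$
\mathbb P(Z\ge\mathbb EZ+t)\le\exp\Big[-\min\Big(\frac{t^2}{21(\mathbb ED)^2},\frac t{2E}\Big)\Big].
$$

*Proof.* Apply (3) to the polynomials $\pm\big(\frac12\langle x,M_ax\rangle+a_\varnothing\big)$, for which $B=E$ and $v=\mathbb ED^2$. It remains to compare $v$ with $(\mathbb ED)^2$.

The variable $D$ is the supremum of the linear forms $\langle M_a\alpha,Y\rangle$ with $|\alpha|\le1$. So (1) gives $\log\mathbb Ee^{\lambda(D-\mathbb ED)}\le\lambda^2E^2/2$, and letting $\lambda\downarrow0$ yields $\operatorname{Var}D\le E^2$. Also,
$$
\mathbb ED\ge\sup_{a,\alpha}\mathbb E|\langle M_a\alpha,Y\rangle|=\sqrt{2/\pi}\,E .
$$
Hence $8v\le8(1+\pi/2)(\mathbb ED)^2\le21(\mathbb ED)^2$. ∎

**Optimality of (2).** Suppose that (2) holds with $\alpha\sqrt{vu}+\beta Bu$ in place of $\sqrt{2vu}+Bu$, even just for homogeneous quadratic forms. The example $f(x)=x_1^2/2$, with $u\to\infty$, forces $\beta\ge1$. Next consider, on $\mathbb R\times\mathbb R^k$,
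$$
f(x_0,x)=\sup_{|e|=1}\frac{x_0\langle e,x\rangle}{\sqrt k}=\frac{|x_0|\,|x|}{\sqrt k}.
$$
Here $v=1+1/k$, $B=1/\sqrt k$, and $f(Y)\to|Y_0|$ in $L^1$ as $k\to\infty$. Thus $\mathbb P(|Y_0|>\mathbb E|Y_0|+\alpha\sqrt u)\le e^{-u}$ for all $u>0$, which forces $\alpha\ge\sqrt2$.

## 4. The oracle inequality

### Setting and statement

Let $\Lambda$ be a finite abelian group with $N$ elements. Let $\Theta$ be the space of even real functions on $\Lambda$ that vanish at $0$. For $\tau\in\Theta$, define the matrices $C(\tau)=(\tau(y-x))_{x,y\in\Lambda}$ and $A(\tau)=I-C(\tau)$.

We observe $n\ge1$ independent fields $X_1,\dots,X_n$ with law $\mathcal N(0,\Sigma)$. Here $\Sigma=\sigma^2A(\theta)^{-1}$, where $\theta\in\Theta$ and $A(\theta)$ is positive definite. The conditional least squares criterion and the loss are
$$
\gamma_n(\tau)=\frac1{nN}\sum_{i=1}^n|A(\tau)X_i|^2,\qquad l(\tau,\tau')=\frac1N\operatorname{tr}\big[C(\tau-\tau')\,\Sigma\,C(\tau-\tau')\big].
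$$

Let $(\Theta_m)_{m\in\mathcal M}$ be a finite family of subspaces of $\Theta$, totally ordered by inclusion, with dimensions $d_m$. Fix $\rho\ge2$ and put
$$
S_m=\{\tau\in\Theta_m:\ 0\preceq A(\tau)\preceq\rho I\},\qquad \kappa=\frac{\rho^2\lambda_{\max}(\Sigma)}{nN}.
$$
Each $S_m$ is compact and contains $0$. Let $(\hat m,\tilde\theta)$ be a measurable minimizer of $\gamma_n(\tau)+\operatorname{pen}(m)$ over $m\in\mathcal M$ and $\tau\in S_m$.

**Theorem 5.** *Let $K>4$, and suppose that $\operatorname{pen}(m)\ge K\kappa d_m$ for all $m$. Then*
$$
\mathbb E\,l(\tilde\theta,\theta)\le L_1(K)\min_{m\in\mathcal M}\Big[\min_{\tau\in S_m}l(\tau,\theta)+\operatorname{pen}(m)\Big]+L_2(K)\,\kappa ,
$$
*where $L_1(K)$ and $L_2(K)$ depend only on $K$.*

Theorem 3.1 of [V2] is the case where $\Lambda=(\mathbb Z/p\mathbb Z)^2$, $\rho=\rho_1$, and $\Theta_m$ consists of the elements of $\Theta$ supported in a disc $m$ centred at the origin. Its isotropic version is the case where these functions are also invariant under the symmetries of the square.

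### Two lemmas

The first is the Ledoux–Talagrand contraction principle [LT, Theorem 4.12], with an additive term as in [MZ].

**Lemma 6.** *Let $\eta_1,\dots,\eta_N$ be independent, symmetric and integrable. Let $h,\psi_k,\chi_k$ be bounded functions on a set, with $|\psi_k(s)-\psi_k(s')|\le|\chi_k(s)-\chi_k(s')|$ for all $s,s'$ and $k$. Then*
$$
\mathbb E\sup\Big(h+\sum_k\eta_k\psi_k\Big)\le\mathbb E\sup\Big(h+\sum_k\eta_k\chi_k\Big).
$$

*Proof.* Replace $\psi_k$ by $\chi_k$ one index at a time. Conditioning on everything except the sign of $\eta_k$ reduces each step to
$$
\begin{aligned}
\sup(h+\psi)+\sup(h-\psi)&\le\sup_{s,s'}\big[h(s)+h(s')+|\chi(s)-\chi(s')|\big]\\
&=\sup(h+\chi)+\sup(h-\chi).
\end{aligned}
$$
The equality holds because $s$ and $s'$ can be exchanged. ∎

**Lemma 7.** *Let $\xi_1,\dots,\xi_N,\xi_1',\dots,\xi_N'$ be independent with law $\chi^2_n/n$. Let $w\in[0,1]^N$ and $\zeta_k=\frac{\sqrt n}2w_k(\xi_k'-\xi_k)$. If $0<c<1$ and the $\Pi_j$ are orthogonal projections of distinct ranks, then*
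$$
\mathbb E\max_j\big(c^2|\Pi_j\zeta|^2-\operatorname{rank}\Pi_j\big)\le L(c),
$$
*where $L(c)$ depends only on $c$.*

*Proof.* Fix a projection $\Pi$ of rank $d\ge1$. Then $Z=|\Pi\zeta|=\sup_z\langle z,\zeta\rangle$, where $z$ runs over the unit ball of the range of $\Pi$. The $\zeta_k$ are independent and centred with variance at most $1$, so $\mathbb EZ\le\sqrt d$.

Write $\xi_k$ and $\xi_k'$ as averages of $n$ squared standard Gaussians. Then $\langle z,\zeta\rangle$ is a quadratic form whose Hessian is diagonal with entries $\pm z_kw_k/\sqrt n$. So Theorem 1 applies with $B\le1$. Since $|z_k|\le\sqrt{\Pi_{kk}}$, Cauchy–Schwarz gives
$$
D^2\le\sup_z\sum_kz_k^2(\xi_k+\xi_k')\le2+\Big(\sum_k\Pi_{kk}(\xi_k+\xi_k'-2)^2\Big)^{1/2}.
$$
Hence $v\le2+2\sqrt{d/n}\le4\sqrt d$.

Define $\varepsilon>0$ by $(1+\varepsilon)^3=1/c$. By (2), with probability at least $1-e^{-u}$,
$$
Z\le\sqrt d+\big(8u\sqrt d\big)^{1/2}+u\le(1+\varepsilon)\sqrt d+(1+2/\varepsilon)u .
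$$
On this event $c^2Z^2\le cd+bu^2$, where $b=(1+1/\varepsilon)(1+2/\varepsilon)^2$. So $c^2Z^2-d$ is stochastically dominated by $bU^2-(1-c)d$, with $U$ standard exponential.

A projection of rank $0$ contributes $0$. Since the ranks are distinct, the expected maximum is at most
$$
\sum_{d\ge1}\mathbb E\big(bU^2-(1-c)d\big)_+\le\frac{b^2\,\mathbb EU^4}{2(1-c)}=\frac{12b^2}{1-c}.\qquad∎
$$

### Proof of Theorem 5

We follow the usual penalization scheme [M], keeping a negative quadratic term inside the supremum as in [LRS]. Put $c=(4/K)^{1/4}<1$.

**Step 1: diagonalization.** The matrices $C(\tau)$ are symmetric and commute. They therefore have a common real orthonormal eigenbasis, which also diagonalizes $\Sigma$. Let $a_k(\tau)$ and $s_k>0$ be the eigenvalues of $A(\tau)$ and $\Sigma$ in this basis. Then
$$
\gamma_n(\tau)=\frac1N\sum_ks_ka_k(\tau)^2\xi_k,
$$
where the $\xi_k$ are independent with law $\chi^2_n/n$. Moreover,
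$$
\mathbb E\gamma_n(\tau)=\sigma^2+l(\tau,\theta). \tag{4}
$$
To see this, write $A(\tau)=A(\theta)+C(\theta-\tau)$. The cross term vanishes because $\Sigma A(\theta)=\sigma^2I$ and $\operatorname{tr}C(\theta-\tau)=0$.

**Step 2: the basic inequality.** Fix $m\in\mathcal M$ and $\tau_0\in S_m$. Put
$$
\psi_k(\tau)=\frac{s_k}N\big(a_k(\tau)^2-a_k(\tau_0)^2\big),\qquad z_k(\tau)=\sqrt{\frac{s_k}N}\,\big(a_k(\tau)-a_k(\tau_0)\big).
$$
The vector $z(\tau)$ is an injective linear function of $\tau-\tau_0$, and $|z(\tau)|^2=l(\tau,\tau_0)$. Let
$$
\Delta=\sup_{j\in\mathcal M,\ \tau\in S_j}\Big[\sum_k(1-\xi_k)\psi_k(\tau)-c^2|z(\tau)|^2-\operatorname{pen}(j)\Big].
$$
The definition of $\tilde\theta$ gives $\sum_k\xi_k\psi_k(\tilde\theta)\le\operatorname{pen}(m)-\operatorname{pen}(\hat m)$. By (4), $\sum_k\psi_k(\tilde\theta)=l(\tilde\theta,\theta)-l(\tau_0,\theta)$. Therefore
$$
l(\tilde\theta,\theta)\le l(\tau_0,\theta)+\operatorname{pen}(m)+c^2\,l(\tilde\theta,\tau_0)+\Delta .
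$$
Since $l$ is a squared Euclidean distance, $l(\tilde\theta,\tau_0)\le l(\tilde\theta,\theta)/c+l(\tau_0,\theta)/(1-c)$. It follows that
$$
(1-c)\,l(\tilde\theta,\theta)\le\frac{l(\tau_0,\theta)}{1-c}+\operatorname{pen}(m)+\Delta . \tag{5}
$$

**Step 3: contraction.** Let $\xi'$ be an independent copy of $\xi$. By Jensen's inequality, replacing $1-\xi_k$ by the symmetric variable $\xi_k'-\xi_k$ can only increase $\mathbb E\Delta$.

Put $w_k=\sqrt{s_k/\lambda_{\max}(\Sigma)}$. On every $S_j$ we have $0\le a_k\le\rho$, so for $\tau,\tau'\in\bigcup_jS_j$,
$$
|\psi_k(\tau)-\psi_k(\tau')|\le2\sqrt{n\kappa}\;w_k\,|z_k(\tau)-z_k(\tau')| .
$$
Apply Lemma 6 on the set of pairs $(j,\tau)$. With $\zeta$ as in Lemma 7,
$$
\mathbb E\Delta\le\mathbb E\sup_{j,\ \tau\in S_j}\Big[4\sqrt\kappa\,\langle z(\tau),\zeta\rangle-c^2|z(\tau)|^2-\operatorname{pen}(j)\Big].
$$

**Step 4: completing the square.** Let $\Pi_j$ be the orthogonal projection onto the linear space $z(\Theta_j+\Theta_m)$. Its rank is $\max(d_j,d_m)$, so
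$$
\operatorname{pen}(j)+\operatorname{pen}(m)\ge K\kappa\operatorname{rank}\Pi_j .
$$
For $\tau\in S_j$,
$$
4\sqrt\kappa\,\langle z(\tau),\zeta\rangle-c^2|z(\tau)|^2\le\frac{4\kappa}{c^2}|\Pi_j\zeta|^2=K\kappa\,c^2|\Pi_j\zeta|^2 .
$$
The ranges of the $\Pi_j$ are nested, so distinct projections among them have distinct ranks. Lemma 7 therefore gives
$$
\mathbb E\Delta\le\operatorname{pen}(m)+K\kappa\,L(c).
$$
Insert this in (5) and minimize over $m$ and $\tau_0$. The theorem follows with $L_1(K)=2/(1-c)^2$ and $L_2(K)=KL(c)/(1-c)$. ∎
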